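# Isotropy groups of analytic Lie pseudogroups via the Banach inverse function theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamran and Robart proved that the isotropy groups of an analytic Lie pseudogroup are regular analytic Lie groups, with charts given by infinite products of exponentials. We give a short proof. The key observation is that a product of flows, arranged by order of vanishing, loses no radius of convergence. The ordinary inverse function theorem therefore replaces the original Newton-type iteration. The linear estimate needed is proved directly, by one Neumann series.

## 1. The theorem

Let $\mathfrak X$ be the space of germs at $0$ of analytic maps $\mathbb R^\nu\to\mathbb R^\nu$ that vanish at $0$. It is a Silva space, that is, an inductive limit of a sequence of Banach spaces with compact inclusions. We also regard its elements as vector fields, and write $\exp X$ for the time-one flow of $X$. The germs with invertible linear part form an open set $G\subset\mathfrak X$, which is an analytic Lie group under composition.

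A subgroup of $G$ is an *embedded Lie subgroup* if, in some chart at the identity, it coincides with a closed linear subspace. Such a subgroup is locally closed, hence closed. A Lie group is *regular* [Mi] if every smooth curve $X_t$, $0\le t\le1$, in its Lie algebra is the right logarithmic derivative of a curve $\varphi_t$ starting at the identity, and $\varphi_1$ depends smoothly on $X$.

Let $\Gamma$ be an analytic Lie pseudogroup. Thus $\Gamma$ is a pseudogroup consisting of all analytic local diffeomorphisms that solve an involutive analytic system $\mathcal S$, a submanifold of the space of $k$-jets, with $k\ge1$. Take coordinates centred at a given point. Let $\Gamma_0\subset G$ be the isotropy group and $\mathfrak g\subset\mathfrak X$ the isotropy algebra. We assume neither transitivity nor flatness.

**Theorem.**

**(a)** *$\Gamma_0$ is a closed, embedded, analytic Lie subgroup of $G$ with Lie algebra $\mathfrak g$. The space $\mathfrak g$ is a Silva space, complemented in $\mathfrak X$.*

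**(b)** *There are finite-dimensional subspaces $\mathfrak g_n\subset\mathfrak g$ such that every $X\in\mathfrak g$ is uniquely a convergent sum $\sum_{n\ge1}X_n$ with $X_n\in\mathfrak g_n$. Each of the maps*
$$X\mapsto\lim_{N\to\infty}\exp X_1\circ\cdots\circ\exp X_N,\qquad X\mapsto\lim_{N\to\infty}\exp X_N\circ\cdots\circ\exp X_1$$
*is an analytic diffeomorphism from a neighbourhood of $0$ in $\mathfrak g$ onto a neighbourhood of $\mathrm{id}$ in $\Gamma_0$.*

**(c)** *$\Gamma_0$ and its identity component $H$ are regular.*

**(d)** *$H$ is the only connected embedded Lie subgroup of $G$ with Lie algebra $\mathfrak g$. Its universal cover is, up to isomorphism, the only connected, simply connected regular Lie group with Lie algebra $\mathfrak g$. The cover is analytic and has the charts in* (b).

In the language of Kamran and Robart, $H$ and its cover are regular analytic Lie groups of the second kind and countable order, that is, of class $\mathcal{CBH}^{\aleph_0}$. The statement thus contains Theorems 1 (Lie II) and 2 (Lie III) of [KR2].

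### Previous work

The Lie group $G$ goes back to Pisanelli [Pi]; see also [KR1, Gl, D]. Kamran and Robart treated flat transitive pseudogroups in [KR1] and the general case in [KR2]. The idea of using infinite products of exponentials as charts is theirs.

I know of no proof of the general case other than [KR2]. That proof obtains a bounded basis of $\mathfrak g$ from an estimate in Malgrange's proof of the Cartan–Kähler theorem [Ma]. It then estimates iterated derivations, with a loss of radius, and estimates a splitting of each field into a free part and a remainder. Finally, it runs an order-doubling iteration and sums the losses of radius using the Lambert function.

### What is new

The contribution is the proof. Its new ingredient is Lemma 3, which makes the infinite product a holomorphic map from a ball in a Banach space into *the same* Banach space. This removes the derivation estimates, the splitting and the iteration.

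Neither Malgrange's estimate nor any result of [KR2] is used. Lemma 2 proves the required linear statement by Riquier's method of principal derivatives and weights [R]. Its Neumann series is familiar from division theorems for power series [Ga, HM].

The proof also gives slightly more. The product has one factor for each degree, rather than for each dyadic block of degrees, and the chart extends to a chart of $G$ in which $\Gamma_0$ is linear.

## 2. Preliminaries

### 2.1. The defining equations

Let $F=0$ be independent analytic equations for $\mathcal S$ near the $k$-jet of $\mathrm{id}$ at $0$. Let $P=(P_\mu)$ be their linearization:
$$F\big(x,j^k(\mathrm{id}+u)(x)\big)=Pu(x)+O\big(|j^ku(x)|^2\big).\tag{1}$$
The isotropy algebra is $\mathfrak g=\{X\in\mathfrak X:PX=0\}$.

For $n\ge k$, let $\Lambda_n$ be the span of the linear forms
$$X\mapsto\partial^\beta(P_\mu X)(0),\qquad|\beta|\le n-k,$$
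on germs of vector fields. Put $\Lambda=\bigcup_n\Lambda_n$. We use only three standard consequences of the definition of $\Gamma$.

**(P1)** *If $X\in\mathfrak g$, then $\exp X\in\Gamma_0$.*

This is the basic property of Lie's determining equations [KS]. The prolongation of $X$ is right invariant and tangent to $\mathcal S$ along the identity section. Hence it is tangent to $\mathcal S$.

**(P2)** *For $n\ge k$, a form in $\Lambda$ that involves only derivatives of order at most $n$ lies in $\Lambda_n$.*

This is formal integrability, which follows from involutivity [Go]. The annihilator $R_n$ of $\Lambda_n$ in the space of $n$-jets is the vertical tangent space, at the identity, to the prolongation of $\mathcal S$ to order $n$. Involutivity makes $R_m\to R_n$ surjective for $m\ge n$. A form in $\Lambda_m$ of order at most $n$ therefore vanishes on $R_n$, and so lies in $\Lambda_n$.

**(P3)** *If $\varphi\in G$ agrees at $0$, to each finite order, with some element of $\Gamma_0$, then $\varphi\in\Gamma_0$.*

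Indeed, the local equations of $\mathcal S$, evaluated on $j^k\varphi(x)$, are analytic in $x$ and vanish to infinite order at $0$.

### 2.2. Norms

Fix vectors $\sigma,v\in\mathbb R^\nu$ with positive entries and $\sigma\cdot v=1$. They will be chosen in Lemma 2. An *index* is a pair $a=(\alpha,i)$ with $\alpha\in\mathbb N^\nu$ and $1\le i\le\nu$. Put
$$|a|=|\alpha|,\qquad a+\beta=(\alpha+\beta,i),\qquad\partial^aX=\partial^\alpha X^i,\qquad X[a]=\partial^aX(0),\qquad w_a=\sigma^\alpha v_i.$$
For a formal vector field $X$ without constant term, define
$$|X|_n=\max_{|a|=n}\frac{|X[a]|}{n!\,w_a},\qquad\bar X(s)=\sum_{n\ge1}|X|_ns^n,\qquad\|X\|_r=\bar X'(r)=\sum_{n\ge1}n|X|_nr^{n-1}.$$
Writing $\ll$ for coefficientwise majorization and $s=\sigma\cdot x$, we have
$$X\ll\bar X(s)\,v,\qquad\partial^aX\ll w_a\bar X^{(|a|)}(s).\tag{2}$$

Let $B_r$ be the Banach space of complex fields with $\|X\|_r<\infty$. Then $\mathfrak X_{\mathbb C}=\varinjlim_{r\to0}B_r$. This topology does not depend on $\sigma$ and $v$, and it is the topology defined in [KR2, §2.2].

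For a field $\xi$, we write $\xi_n$ for its homogeneous part of degree $n$, and $\xi_{<n}=\xi_1+\dots+\xi_{n-1}$. Note that $\|\xi\|_r=\sum_n\|\xi_n\|_r$.

### 2.3. General facts

A map between complex locally convex spaces is *holomorphic* if it is continuous and holomorphic on complex lines. A real map is *analytic* if it has a holomorphic extension. We quote four results, none of which concerns $\Gamma$ or infinite products.

- **(Q1)** Composition and inversion are analytic on the open set $G\subset\mathfrak X$ [Gl, Corollary 15.11].
- **(Q2)** Consider a Hausdorff inductive limit of a sequence of complex normed spaces, with inclusions of norm at most $1$. A map from the union of their open balls of a fixed radius to a locally convex space is holomorphic if it is bounded and holomorphic on each ball [D, Theorem A].
- **(Q3)** For a Silva space $\varinjlim B_r$, one has $C([0,1],\varinjlim B_r)=\varinjlim C([0,1],B_r)$ as locally convex spaces [Mu].
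- **(Q4)** If $K$ is a connected, simply connected Lie group and $K'$ is regular, every continuous homomorphism between their Lie algebras comes from a unique smooth homomorphism $K\to K'$ [Mi, Theorem 8.1].

The regularity of $G$ is also known (see [KR1]), but the proof is short.

**Lemma 1.** *The group $G$ is regular, and $\exp:\mathfrak X\to G$ is analytic.*

*Proof.* Put $|x|_\sigma=\sum_j\sigma_j|x_j|$ on $\mathbb C^\nu$. By (2), $|X(x)|_\sigma\le\|X\|_r|x|_\sigma$ for $|x|_\sigma<r$.

Let $(X_t)$ lie in the ball of radius $R$ in $C([0,1],B_r)$. Its trajectories starting in $|x|_\sigma<re^{-R}$ stay in $|x|_\sigma<r$ up to time $1$, and depend holomorphically on $(X,x)$. So its flow $\varphi_t$ exists, and $X\mapsto\varphi_1\in\mathfrak X_{\mathbb C}$ is bounded and holomorphic on this ball. Since $R$ is arbitrary, (Q2) and (Q3) show that the map is holomorphic on $C([0,1],\mathfrak X_{\mathbb C})$.

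If $X_t$ is real and smooth in $t$, then so is $\varphi_t$, by the equation $\dot\varphi_t=X_t\circ\varphi_t$ and (Q1). Constant curves give the statement about $\exp$. ∎

## 3. Straightening the Lie algebra

Order the indices lexicographically by $(|\alpha|,\alpha_\nu,\dots,\alpha_1,i)$. This order is preserved by $a\mapsto a+\beta$. The *leader* of a nonzero linear form $\sum c_aX[a]$ is the largest $a$ with $c_a\ne0$. Call an index *principal* if it is the leader of a form in $\Lambda$, and put
$$W=\{\xi\in\mathfrak X:\ \xi[a]=0\text{ for every principal }a\}.$$

**Lemma 2.** *For suitable $\sigma$, $v$ and $r_0>0$, there is a linear automorphism $T$ of $\mathfrak X$ with the following properties.*

1. *$T$ preserves the order of vanishing at $0$. Both $T$ and $T^{-1}$ have norm at most $2$ on $B_r$, for every $r\le r_0$.*
2. *For $n\ge k$, the space $\Lambda_n$ annihilates $T\xi$ if and only if $\xi_1,\dots,\xi_n\in W$. In particular, $\mathfrak g=TW$.*

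*Proof.* **Construction.** By Dickson's lemma, a subset of $\mathbb N^\nu$ has finitely many minimal elements for the componentwise order. So there is a finite set $\Pi$ of principal indices such that every principal $a$ can be written $a=p+\beta$ with $p\in\Pi$. We can arrange that $p=a$ when $|a|<k$, and that $|p|\ge k$ otherwise. Fix one such expression for each $a$.

For $p\in\Pi$, choose a form in $\Lambda$ with leader $p$ and leading coefficient $1$. Write it as $X\mapsto(Q_pX)(0)$, where
$$Q_pX=\partial^pX-\sum_{|b|\le|p|}c_{pb}(x)\,\partial^bX,\qquad c_{pb}(0)=0\ \text{ for }b\ge p.$$
If $|p|<k$, take the $c_{pb}$ constant. If $|p|\ge k$, then by (P2) we can take $Q_p$ to be a real linear combination of the operators $\partial^\gamma P_\mu$ with $|\gamma|\le|p|-k$.

For principal $a=p+\beta$, the form $\ell_a(X)=\partial^\beta(Q_pX)(0)$ lies in $\Lambda$. It has leader $a$ and leading coefficient $1$. By (P2) and elimination of leaders, the $\ell_a$ with $|a|\le n$ form a basis of $\Lambda_n$.

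Define a linear operator $A$ on formal fields without constant term by
$$(AX)[a]=\begin{cases}X[a]-\ell_a(X)=\sum_b\partial^\beta(c_{pb}\,\partial^bX)(0)&\text{if }a=p+\beta\text{ is principal},\\ 0&\text{otherwise.}\end{cases}$$
The number $(AX)[a]$ involves only the $X[b]$ with $b<a$, so $1-A$ preserves the order of vanishing. It suffices to arrange that $\|A\|\le\frac12$ on $B_r$ for $r\le r_0$. Then $T=(1-A)^{-1}=\sum_{m\ge0}A^m$ has property 1. It has property 2 because $\ell_a(T\xi)=\xi[a]$ for principal $a$.

**Estimate.** Majorize $c_{pb}$ by a convergent series $\bar c_{pb}(s)=\sum_mC_{pbm}s^m$ with $C_{pb0}=|c_{pb}(0)|$. Let $a=p+\beta$ be principal of order $n\ge1$, and put $q=|p|$ and $j=|b|$. By (2),
$$|\partial^\beta(c_{pb}\,\partial^bX)(0)|\le\sigma^\beta w_b\,(n-q)!\sum_{\substack{m+l=n-q+j\\ l\ge\max(1,j)}}C_{pbm}\frac{l!}{(l-j)!}|X|_l.$$
Here $l\le n$, $j\le q$ and $1\le q\le n$. Comparing factors gives
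$$\frac{(l-1)!}{(l-j)!}\le\frac{(n-1)!}{(n-q)!}.$$
Dividing by $(n-1)!\,w_a=(n-1)!\,\sigma^\beta w_p$, we obtain
$$n|AX|_n\le\sum_{p,b}\frac{w_b}{w_p}\sum_{m+l+|p|-|b|=n}C_{pbm}\,l|X|_l.$$
Multiply by $r^{n-1}$ and sum over $n$. This gives
$$\|AX\|_r\le\theta(r)\|X\|_r,\qquad\theta(r)=\sum_{p\in\Pi}\sum_{|b|\le|p|}\frac{w_b}{w_p}\,r^{|p|-|b|}\,\bar c_{pb}(r).$$

Only pairs with $|b|=|p|$ and $b<p$ contribute to $\theta(0)$. Choose an integer $N$ larger than $\nu$ and than every $|p|$ with $p\in\Pi$. For $\lambda>1$, set $\sigma_j=\lambda^{N^j}$ and $v_i=\kappa\lambda^i$, with $\kappa$ determined by $\sigma\cdot v=1$. Then
$$w_{(\alpha,i)}=\kappa\,\lambda^{\,i+\alpha_1N+\dots+\alpha_\nu N^\nu}.$$
Comparing digits in base $N$ shows that $w_b/w_p\le1/\lambda$ for each contributing pair. Take $\lambda$ so large that $\theta(0)<\frac12$, and then $r_0$ so small that $\theta(r_0)\le\frac12$. ∎

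## 4. Ordered products lose no radius

A homogeneous field of degree $n$ has comparable norms at the radii $r$ and $re^{1/n}$. Fields that vanish to order at least $n$, and have total norm less than $1$, enlarge the radius by a factor less than $e^{1/n}$. So if the fields of higher order act first, each field is evaluated only where it is controlled.

**Lemma 3.** *For $2\le n\le N$, let $X_n\in\mathfrak X_{\mathbb C}$ satisfy $X_n=O(|x|^n)$. Put $m_n=\|X_n\|_{re^{1/n}}$, and suppose that $M=\sum_nm_n<1$. Then*
$$\|\exp X_2\circ\cdots\circ\exp X_N-\mathrm{id}\|_r\le e^M-1.$$

*Proof.* Put $f_n=\bar X_n$ and $\psi=\exp(f_2\partial_s)\circ\cdots\circ\exp(f_N\partial_s)$, a series in one variable.

By the Lie series $\exp X=\sum_jX^j(\mathrm{id})/j!$, the Taylor coefficients of $\exp X_2\circ\cdots\circ\exp X_N-\mathrm{id}$ are polynomials, with nonnegative coefficients, in those of the $X_n$. Replacing each $X_n$ by $f_n(s)v$ therefore gives a majorant. Since $\sigma\cdot v=1$, this majorant is $(\psi(s)-s)v$, whose norm is $\psi'(r)-1$.

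The series $f_n$ has nonnegative coefficients and vanishes to order at least $n$. Hence, on the complex disc $|s|<re^{1/n}$,
$$|f_n'(s)|\le m_n,\qquad|f_n(s)|\le\frac{m_n}{n}|s|.$$
Start at a point with $|s|\le r$ and follow $f_N,f_{N-1},\dots,f_2$, each for unit time. Up to the end of the stage $f_n$, the quantity $\log|s|$ increases by at most
$$\sum_{j\ge n}\frac{m_j}{j}\le\frac Mn<\frac1n.$$
So the trajectory never leaves the disc on which the bounds for the current stage hold. Thus $\psi$ is holomorphic near the closed disc $|s|\le r$, and the variational equation gives $|\psi'|\le e^{m_2}\cdots e^{m_N}=e^M$ there. ∎

Now define
$$\Theta(\xi)=\exp(T\xi_1)\circ\exp(T\xi_2)\circ\exp(T\xi_3)\circ\cdots.$$
This makes sense as a formal series because $T\xi_n=O(|x|^n)$. For $n\ge2$,
$$\Theta(\xi)=\Theta(\xi_{<n})\circ\big(\mathrm{id}+T\xi_n+O(|x|^{n+1})\big).\tag{3}$$
Write $\mathfrak X=J\oplus E$, where $J$ consists of the polynomial fields of degree at most $k$, and $E$ of the fields that are $O(|x|^{k+1})$.

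**Proposition 4.** *For a small open ball $U\subset J$ about $0$, the map $\Theta$ is an analytic diffeomorphism from $U+E$ onto an open neighbourhood of $\mathrm{id}$ in $G$. Its derivative at $0$ is $T$.*

*Proof.* We first show that $h=\Theta-\mathrm{id}$ is an analytic diffeomorphism of $E$ onto itself. By (3) and induction on the degree, $h$ is injective on $E_{\mathbb C}$.

Let $r\le r_0/e$ and $E_r=E_{\mathbb C}\cap B_r$. If $\xi\in E_r$ and $\|\xi\|_r<\frac16$, then
$$\sum_n\|T\xi_n\|_{re^{1/n}}\le2\sum_n\|\xi_n\|_{re^{1/n}}\le2e\sum_n\|\xi_n\|_r=2e\|\xi\|_r<1.$$
Apply Lemma 3 and let $N\to\infty$ coefficientwise. We get $\|h(\xi)\|_r\le e-1$.

The Taylor truncations of $h(\xi)$ are continuous polynomials in $\xi$. They satisfy the same bound and converge to $h(\xi)$ in $E_r$. Hence $h$ is a bounded holomorphic map from the ball of radius $\frac16$ in $E_r$ to $E_r$. Inspecting coefficients gives $h(0)=0$ and $h'(0)=T$.

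By Cauchy's estimates, $\|h'(\xi)-T\|\le C\|\xi\|_r$ for $\|\xi\|_r<\frac1{12}$, with an absolute constant $C$. Also $\|T^{-1}\|\le2$. The Banach inverse function theorem now gives a bounded holomorphic inverse of $h$ on a ball in $E_r$ whose radius $\varepsilon>0$ is *independent of $r$*.

Every $\xi\in E_{\mathbb C}$ satisfies $\|\xi\|_r\to0$ as $r\to0$, since it has no linear term. So the balls of any fixed radius in the spaces $E_r$ cover $E_{\mathbb C}$. Thus $h$ is a bijection of $E_{\mathbb C}$, and both $h$ and $h^{-1}$ are holomorphic by (Q2). They commute with complex conjugation, so they restrict to analytic maps of $E$.

Finally, for $\eta\in J$ and $\zeta\in E$ we have $\Theta(\eta+\zeta)=\Theta(\eta)\circ\Theta(\zeta)$. By (Q1) and Lemma 1, $\Theta$ is analytic, with derivative $T$ at $0$. The finite-dimensional map $\eta\mapsto j^k_0\Theta(\eta)$ has invertible derivative at $0$, so it maps a small ball $U$ diffeomorphically onto an open set of $k$-jets of elements of $G$. If $j^k_0\varphi$ lies in this set, it determines $\eta$, and then $\zeta=h^{-1}\big(\Theta(\eta)^{-1}\circ\varphi-\mathrm{id}\big)$. This is an analytic inverse of $\Theta$. ∎

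## 5. Proof of the Theorem

### Parts (a) and (b)

We claim that, after shrinking $U$, every $\xi\in U+E$ satisfies
$$\Theta(\xi)\in\Gamma_0\iff\xi\in W.\tag{4}$$

If $\xi\in W$, each factor $\exp(T\xi_n)$ lies in $\Gamma_0$, by Lemma 2 and (P1). Hence $\Theta(\xi)\in\Gamma_0$, by (3) and (P3).

Conversely, suppose $\Theta(\xi)\in\Gamma_0$.

*Degrees at most $k$.* For small $\eta\in J$, put $\Phi(\eta)=F(0,j^k_0\Theta(\eta))$. We have just seen that $\Phi$ vanishes on $W$. Its derivative at $0$ is $\eta\mapsto(PT\eta)(0)$, whose kernel is exactly $J\cap W$ by Lemma 2. Write $\eta=\eta'+\eta''$, with $\eta'\in J\cap W$ and $\eta''$ in a fixed complement. If $U$ is small, there is $c>0$ such that
$$|\Phi(\eta)|=|\Phi(\eta)-\Phi(\eta')|\ge c|\eta''|\qquad(\eta\in U).$$
For $\eta=\xi_1+\dots+\xi_k$, the germs $\Theta(\eta)$ and $\Theta(\xi)$ have the same $k$-jet. So $\Phi(\eta)=0$, and $\eta\in W$.

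*Degrees $n>k$.* Suppose inductively that $\xi_{<n}\in W$. By (3), $\Gamma_0$ contains
$$\Theta(\xi_{<n})^{-1}\circ\Theta(\xi)=\mathrm{id}+u,\qquad u=T\xi_n+O(|x|^{n+1}).$$
Equation (1) gives $Pu=O(|x|^{2(n-k)})$. Since $2(n-k)>n-k$, the space $\Lambda_n$ annihilates $u$, and hence annihilates $T\xi_n$. Lemma 2 gives $\xi_n\in W$. This proves (4).

By (4) and Proposition 4, $\Gamma_0$ is an embedded analytic Lie subgroup with Lie algebra $TW=\mathfrak g$. The coordinate projection onto $W$ has norm at most $1$ on every $B_r$. So $\mathfrak g$ is complemented in $\mathfrak X$ and equals the Silva space $\varinjlim(\mathfrak g\cap B_r)$. This proves (a).

For (b), put $\mathfrak g_n=\{T\xi_n:\xi\in W\}$. The decomposition of $X=T\xi$ is the image under $T$ of the Taylor expansion of $\xi$. Since $\xi_{<N}\to\xi$, the partial products $\Theta(\xi_{<N})$ converge to $\Theta(\xi)$ in $G$. The first map in (b) is therefore the chart $X\mapsto\Theta(T^{-1}X)$. The second is $X\mapsto\Theta(-T^{-1}X)^{-1}$, which is also a chart.

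### Part (c)

Let $X_t$ be a smooth curve in $\mathfrak g$, and let $\varphi_t\in G$ be its flow. Fix $n$. In the finite-dimensional Lie group of $n$-jets at $0$, the curve $j^n_0\varphi_t$ has logarithmic derivative in the subalgebra $j^n_0\mathfrak g$. It therefore stays in the subgroup generated by $j^n_0(\exp\mathfrak g)$, which lies in $j^n_0\Gamma_0$.

By (P3), $\varphi_t\in\Gamma_0$, and so $\varphi_t\in H$. Since $H$ is a submanifold of $G$, smooth dependence on $X$ follows from Lemma 1.

### Part (d)

Let $K$ be a connected embedded Lie subgroup of $G$ with Lie algebra $\mathfrak g$. Every point of $K$ is the endpoint of a smooth path in $K$ starting at $\mathrm{id}$. This path is the flow of a curve in $\mathfrak g$, so $K\subset H$ by the proof of (c).

Conversely, let $X\in\mathfrak g$. Choose a smooth curve in $K$ of the form $\gamma(t)=\mathrm{id}+tX+t^2Y_t$. For small $t$, the $Y_t$ are bounded in the Silva space $\mathfrak X$, and hence in some $B_r$. The usual convergence of Euler's method gives $\gamma(1/m)^m\to\exp X$ uniformly on a complex neighbourhood of $0$, and therefore in $G$. Since $K$ is closed, $\exp X\in K$. By (b), and again because $K$ is closed, $K$ contains a neighbourhood of $\mathrm{id}$ in $H$. Thus $K=H$.

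The universal covering map $\widetilde H\to H$ is a local analytic isomorphism that commutes with exponentials. Lifting paths transfers regularity and the charts in (b) to $\widetilde H$. Given another connected, simply connected regular Lie group with Lie algebra $\mathfrak g$, apply (Q4) to $\mathrm{id}_{\mathfrak g}$ in both directions. This gives mutually inverse homomorphisms between that group and $\widetilde H$. ∎

**Remark.** The proof also gives charts with dyadic blocks, as in [KR2]. A polynomial field $\xi$ with degrees in $[n,2n)$ satisfies $\|\xi\|_{re^{1/n}}\le e^2\|\xi\|_r$. So the degrees above $k$ may be grouped into such blocks, with one exponential for each block. Formula (3) still holds, and the radius $\frac16$ in the proof of Proposition 4 becomes $\frac1{15}$.
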